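\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\nb}{\nabla}
\newcommand{\rd}{\partial}

\begin{document}
\title{A Short Proof of the H\"older Well-posedness Threshold\\
for the 2D Euler Equations on Infinite Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi recently proved that the Euler equations on a sector of acute angle $\beta$
are globally well-posed for bounded vorticity and in all scale-invariant H\"older
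spaces, and that $k+\alpha=\pi/\beta-1$ is the threshold for persistence of
$C^{k,\alpha}$ regularity. We give a short proof of these results, including the
endpoint and the loss of regularity above the threshold.

The first two results reduce to classical arguments on an infinite strip. Both
sides of the threshold follow from one decomposition of the stream function. The
loss of regularity is detected on a boundary ray by a scalar ODE, and it occurs
for all smooth compactly supported data outside two hyperplanes. We use no
principal value integrals and quote no regularity theory for corners.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $0<\beta<\pi/2$, and let $\Om:=\{re^{i\theta}:r>0,\ 0<\theta<\beta\}$ and
$p:=\pi/\beta>2$. In vorticity form, the Euler equations on $\Om$ with an
impermeable boundary are
\begin{equation}\label{eq:Euler}
 \rd_t\om+u\cdot\nb\om=0,\qquad
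 u_t(z)=\int_\Om\nb_z^\perp G(z,w)\,\om_t(w)\,dw,
\end{equation}
where $G$ is the Dirichlet Green's function and $\om_t:=\om(t,\cdot)$. As in
\cite{C,MP}, a \emph{weak solution} is a triple $(\om,u,\Phi)$ in which $\om$ is
bounded, $u$ is given by the integral in \eqref{eq:Euler}, $\Phi$ is the flow of
$u$, and $\om_t\circ\Phi_t=\om_0$.

We reprove the four main theorems of Choi \cite{C}, keeping their labels. The
application in \cite{C} to the long-time behavior of scale-invariant data is not
discussed here.

\subsection{Bounded vorticity}

\begin{mainthm}[$L^\infty$ well-posedness]\label{thm:A}
Every $\om_0\in L^\infty(\Om)$ generates a unique weak solution with
$\om\in L^\infty([0,\infty);L^\infty(\Om))$.
\end{mainthm}

The logarithm maps $\Om$ to a strip, where the velocity is bounded and its kernel
decays exponentially. Picard iteration then converges in the supremum norm for all
times. This replaces the weighted $L^1$ functional and the compactness argument
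of \cite{C}.

\subsection{Weighted H\"older spaces}

\begin{definition}
For $k\in\N_0$ and $0<\alpha\le1$, the spaces $C^{k,\alpha}(\overline\Om)$ and
$\mathring C^{k,\alpha}(\overline\Om)$ have the norms
\[
 \|f\|_{C^{k,\alpha}}:=\max_{j\le k}\|\nb^jf\|_\infty+[\nb^kf]_\alpha,\qquad
 \|f\|_{\mathring C^{k,\alpha}}:=\max_{j\le k}\big\||z|^j\nb^jf\big\|_\infty
   +\big[|z|^{k+\alpha}\nb^kf\big]_\alpha,
\]
where $[f]_\alpha:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$.
\end{definition}

\begin{mainthm}[$\mathring C^{k,\alpha}$ well-posedness]\label{thm:B}
Let $k\in\N_0$, $0<\alpha\le1$ and $\om_0\in\mathring C^{k,\alpha}(\overline\Om)$.
Then $\om_t\in\mathring C^{k,\alpha}(\overline\Om)$ for all $t\ge0$, and
\begin{equation}\label{eq:growth}
 \|\om_t\|_{\mathring C^{k,\alpha}}\le\|\om_0\|_{\mathring C^{k,\alpha}}
 \exp\big(C_1e^{C_0\|\om_0\|_\infty t}\big).
\end{equation}
Here $C_0$ depends only on $\beta$, and $C_1$ does not depend on $t$.
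\end{mainthm}

On the strip, $\mathring C^{k,\alpha}$ is the ordinary H\"older space. The local
Schauder estimate at a flat boundary therefore takes the place of the
cancellation lemmas of \cite{C}.

\subsection{The threshold in standard H\"older spaces}

Consider the following condition on $\sigma:=k+\alpha$:
\begin{equation}\label{eq:T}
 \sigma\le p-1\quad\text{if }p\notin\N,\qquad\qquad
 \sigma<p-1\quad\text{if }p\in\N.
\end{equation}

\begin{mainthm}[Well-posedness up to the threshold]\label{thm:C}
Let $k\in\N_0$ and $0<\alpha\le1$ satisfy \eqref{eq:T}. Let $0<\tilde\alpha<1$ and
$\om_0\in C^{k,\alpha}\cap\mathring C^{0,\tilde\alpha}(\overline\Om)$. Then
$\om_t\in C^{k,\alpha}(\overline\Om)$ for all $t\ge0$, and \eqref{eq:growth} holds
with $C^{k,\alpha}$ in place of $\mathring C^{k,\alpha}$.
\end{mainthm}

\begin{mainthm}[Loss of regularity above the threshold]\label{thm:D}
There are $\om_0\in C_c^\infty(\overline\Om)$ and $T>0$ such that
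\[
 \|\om_t\|_{C^{k,\alpha}(\overline\Om\cap B_\delta)}=\infty,\qquad 0<t<T,
\]
for every $\delta>0$ and all $k\in\N$, $0<\alpha\le1$ that violate \eqref{eq:T}.
One may take any $\om_0$ outside two fixed hyperplanes of
$C_c^\infty(\overline\Om)$, with $T$ depending on $\om_0$.
\end{mainthm}

Both theorems rest on Lemma \ref{lem:vertex}, which writes the stream function
near the vertex as a regular part plus a multiple of
\begin{equation}\label{eq:Psi}
 \Psi(z):=\Im z^p\quad\text{if }p\notin\N,\qquad\qquad
 \Psi(z):=\Im(z^p\log z)\quad\text{if }p\in\N.
\end{equation}
Condition \eqref{eq:T} says that $\nb\Psi$ is $C^{k,\alpha}$ at the vertex. When it
holds, one induction proves Theorem \ref{thm:C}, with no separate argument for the
endpoint or for $\alpha=1$. When it fails, we show that the vorticity on a boundary
ray has no Taylor expansion of the required order. This needs only a pointwise
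asymptotic formula for a scalar ODE. We thus avoid the expansions of the planar
flow, its inverse and their derivatives in \cite{C}, and we treat integer and
noninteger $p$ together.

\subsection{Previous results}

\subsubsection*{Euler equations on sectors}
The only earlier proof of Theorems \ref{thm:A}--\ref{thm:D} that we know is
\cite{C}. We use none of its lemmas, but we keep several of its ideas: subtracting
the Taylor polynomial of $\om$ at the vertex, isolating the first term of the
series for $G$, spending spare regularity of $\om$ at the endpoint, and comparing
the flow with that of a polynomial field. The spaces $\mathring C^{k,\alpha}$ and
the scale-invariant log-Lipschitz estimate come from Elgindi and Jeong
\cite{EJS,EJB}. Guo \cite{Gu} has since found the threshold for velocities in
$H^s$, using a known corner decomposition and a logarithmic estimate from \cite{C}.
Boundary trajectories were used to prove gradient growth or loss of continuity in
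\cite{KS,KZ,IMY}.

\subsubsection*{Yudovich theory}
Section \ref{sec:bounded} adapts the Lagrangian proof \cite{MP} of Yudovich's
theorem \cite{Y}, in the supremum-norm form given by Drivas and La \cite{DL}.
Lacave, Miot and Wang \cite{LMW} used a conformal change of variables to obtain a
log-Lipschitz field on bounded domains with corners. Passing from a H\"older flow
to a Lipschitz velocity goes back to Wolibner \cite{W}.

\subsubsection*{Elliptic problems at corners}
Logarithmic coordinates and the singular functions \eqref{eq:Psi} belong to the
classical theory of Kondrat'ev \cite{K}; see Grisvard \cite{Gr}. Lemma
\ref{lem:vertex} is a simple instance of that theory, and we prove it in full.

\subsection{Organization}

Section \ref{sec:green} contains two estimates for the Green's function. Theorems
\ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:bounded} and
\ref{sec:weighted}, and Theorems \ref{thm:C} and \ref{thm:D} in Section
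\ref{sec:holder}. The appendix states the textbook facts (F1)--(F4) that we quote,
and proves an elementary rescaling lemma.

\subsection{Notation}

\begin{itemize}
\item We identify $(x_1,x_2)$ with $x_1+ix_2$. The strip is
 $S:=\{0<\Im\zeta<\beta\}$, and $dm:=e^{2\Re\zeta}d\zeta$ is the pullback of area
 by $\exp:S\to\Om$.
\item Write $\sigma>0$ uniquely as $k+\alpha$ with $k\in\N_0$ and $0<\alpha\le1$.
 We set $C^{(\sigma)}(D):=C^{k,\alpha}(\overline D)$, with norm
 $\|f\|_{\sigma;D}$ and seminorm $[f]_{\sigma;D}:=[\nb^kf]_\alpha$, and omit $D$
 when it is clear. Thus $C^{(1)}$ consists of the bounded Lipschitz functions.
\item $A:=\Om\cap\{1/2<|z|<2\}$ and $A':=\Om\cap\{1/4<|z|<4\}$. The function $\chi$
 is a smooth radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$.
\item $M:=\|\om_0\|_\infty$, which we assume positive. We put
 $\mu(\delta):=\delta\log(e/\delta)$ for $\delta\le1$ and $\mu(\delta):=1$ for
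 $\delta\ge1$.
\item Constants in $\lesssim$ depend only on $\beta$ and the exponents involved.
\end{itemize}

\section{The Green's function}\label{sec:green}

\subsection{Estimates on the sector}

The map $z\mapsto z^p$ sends $\Om$ conformally onto the upper half-plane. Hence
\[
 G(z,w)=\frac1{2\pi}\log\frac{|z^p-w^p|}{|z^p-\overline{w^p}|},
 \qquad\text{and}\qquad
 G(z,w)=\frac1\pi\sum_{n\ge1}\frac{\Im(z^{np})\Im(w^{-np})}{n}
 \quad\text{if }|z|<|w|.
\]
Let $G_1(z,w):=\pi^{-1}\Im(z^p)\Im(w^{-p})$ for all $z,w\in\Om$.

\begin{lemma}\label{lem:G}
For $z\in\Om$,
\begin{align*}
 \int_\Om|G(z,w)|\,|w|^\tau dw&\lesssim|z|^{\tau+2}
   &&\text{if }0\le\tau<p-2,\\
 \int_\Om|G(z,w)-G_1(z,w)|\,|w|^\tau dw&\lesssim|z|^{\tau+2}
   &&\text{if }p-2<\tau<2p-2.
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity we may take $|z|=1$. For $|w|\le2$ we have
$|z^p-w^p|\gtrsim|z-w|$, so $|G|\lesssim1+\big|\log|z-w|\big|$; also
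$|G_1|\le|w|^{-p}$. For $|w|\ge2$ the series gives $|G|\lesssim|w|^{-p}$ and
$|G-G_1|\lesssim|w|^{-2p}$. The conditions on $\tau$ make the resulting bounds
integrable.
\end{proof}

For bounded $\om$, the stream function $\psi=\G\om:=\int_\Om G(\cdot,w)\om(w)\,dw$
is therefore well defined. It is continuous on $\overline\Om$, and
\begin{equation}\label{eq:psi}
 \Delta\psi=\om,\qquad\psi|_{\rd\Om}=0,\qquad
 |\psi(z)|\lesssim\|\om\|_\infty|z|^2.
\end{equation}
It is the only continuous solution of this Dirichlet problem that is $O(1+|z|^2)$.
Indeed, compose the difference of two solutions with $z^{1/p}$ and reflect it
oddly. The result is an entire harmonic function of sublinear growth that vanishes
on a line, so it is zero.

\subsection{The Biot--Savart kernel on the strip}

Put
\[
 g(\zeta):=\om(e^\zeta),\qquad v(\zeta):=e^{-\zeta}u(e^\zeta),\qquad\zeta\in S.
\]
Then $\exp$ carries trajectories of $v$ to trajectories of $u$. From
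$u=\nb^\perp\psi=2i\rd_{\bar z}\psi$ we find
$v(\zeta)=\int_SH(\zeta,\eta)g(\eta)\,dm(\eta)$, where
\[
 H(\zeta,\eta)=\frac{ip}{4\pi}\,e^{-2\Re\zeta}\;
 \overline{\Big(\coth\frac{p(\zeta-\eta)}2-\coth\frac{p(\zeta-\bar\eta)}2\Big)}.
\]
Moreover $e^{2\Re\zeta}v=\nb^\perp(\psi\circ\exp)$. Hence $v$ is tangent to $\rd S$
and $\operatorname{div}(e^{2\Re\zeta}v)=0$.

\begin{lemma}\label{lem:H}
Let $\epsilon:=(p-2)/2$ and $\rho:=|\zeta-\eta|$. On $S\times S$,
\[
 |H|+\rho\,|\nb_{\zeta,\eta}H|\lesssim e^{-2\Re\eta}\,e^{-\epsilon\rho}\rho^{-1}.
\]
\end{lemma}

\begin{proof}
The two cotangents have simple poles at $\zeta=\eta$ and at the images of $\eta$
under repeated reflection in the sides of $S$. No image is closer to $\zeta$ than
$\eta$ is. This gives the bound for $\rho\le\beta+1$. For $\rho\ge\beta+1$, both
cotangents equal the same constant $\pm1$ up to an error which, with its first
derivatives, is $O(e^{-p\rho})$. It remains to use
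$e^{-2\Re\zeta}\le e^{-2\Re\eta}e^{2\rho}$.
\end{proof}

\section{Bounded vorticity}\label{sec:bounded}

Let $\M$ be the set of $m$-preserving homeomorphisms of $S$. For $X\in\M$, the
velocity induced by $g_0\circ X^{-1}$ is
\[
 v_X(\zeta):=\int_SH(\zeta,X(\xi))\,g_0(\xi)\,dm(\xi).
\]

\begin{lemma}\label{lem:stab}
Let $X,Y\in\M$. Then $|v_X|\lesssim M$. If $|\zeta-\zeta'|\le\delta$ and
$\|X-Y\|_\infty\le\delta$, then
\[
 |v_X(\zeta)-v_Y(\zeta')|\lesssim M\mu(\delta).
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:H} and implies the second for
$\delta\ge1$. For $\delta<1$ set
\[
 h(\zeta,\eta):=e^{-2\Re\eta}e^{-\epsilon\rho}\min\{\rho^{-1},\delta\rho^{-2}\},
 \qquad\text{so that}\qquad\int_Sh(\zeta,\eta)\,dm(\eta)\lesssim\mu(\delta).
\]
Whenever $|\zeta-\zeta'|\le\delta$ and $|\eta-\eta'|\le\delta$, we have
\[
 |H(\zeta,\eta)-H(\zeta',\eta')|\lesssim h(\zeta,\eta)+h(\zeta',\eta').
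\]
Indeed, if $\rho\le4\delta$, then $|\zeta'-\eta'|\le6\delta$, and we bound the two
values of $H$ separately. If $\rho>4\delta$, we use the gradient bound along the
segment joining the two points of $S\times S$. Now take $\eta=X(\xi)$ and
$\eta'=Y(\xi)$, and integrate in $dm(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:stab} with $X=Y=\mathrm{id}$ shows that any bounded vorticity induces
a field $v$ that is admissible in the sense of (F2). Its flow thus lies in $\M$.
So weak solutions correspond, through $\Phi_t\circ\exp=\exp\circ X_t$, to paths in
$\M$ with
\begin{equation}\label{eq:X}
 \rd_tX_t=v_{X_t}\circ X_t,\qquad X_0=\mathrm{id}.
\end{equation}

\emph{Uniqueness.} For two such paths, $d(t):=\|X_t-Y_t\|_\infty$ is $O(Mt)$ and
satisfies
\begin{equation}\label{eq:osg}
 d(t)\lesssim M\int_0^t\mu(d(s))\,ds
\end{equation}
by Lemma \ref{lem:stab}. Hence $d=0$ by (F1).

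\emph{Existence.} Let $X^0_t:=\mathrm{id}$, and let $X^{n+1}$ be the flow of
$v_{X^n_t}$. These flows are Lipschitz in $t$, so the fields are continuous in $t$
by Lemma \ref{lem:stab}. Put
\[
 d_N(t):=\sup_{n,l\ge N}\ \sup_{s\le t}\|X^n_s-X^l_s\|_\infty\lesssim Mt.
\]
The lemma gives $d_{N+1}(t)\lesssim M\int_0^t\mu(d_N(s))\,ds$. The decreasing limit
of $d_N$ therefore satisfies \eqref{eq:osg}, and vanishes. Thus $X^n\to X$ uniformly
on bounded time intervals. By the lemma, $v_{X^n}$ converges in the same sense to an
admissible field $v$. Then $X$ is the flow of $v$, so $X_t\in\M$. One more use of the
lemma gives $v_t=v_{X_t}$, which is \eqref{eq:X}.
\end{proof}

\section{Weighted H\"older spaces}\label{sec:weighted}

By Lemma \ref{lem:scale},
$\|\om\|_{\mathring C^{k,\alpha}}\simeq\|g\|_{k+\alpha;S}$. So Theorem \ref{thm:B}
concerns the usual H\"older norms of $g_t=g_0\circ X_t^{-1}$.

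\subsection{Estimates for the velocity}

\begin{lemma}\label{lem:wS}
If $\tau>0$ is not an integer, then $\|v\|_{\tau+1;S}\lesssim\|g\|_{\tau;S}$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the function $\psi_\lambda:=\lambda^{-2}\psi(\lambda\,\cdot)$ solves
$\Delta\psi_\lambda=\om(\lambda\,\cdot)$ and is $O(\|g\|_\infty)$ on $A'$, by
\eqref{eq:psi}. Hence (F3) gives
$\|\psi_\lambda\|_{\tau+2;A}\lesssim\|g\|_{\tau;S}$, uniformly in $\lambda$. Since
$u(\lambda z)/(\lambda z)=\nb^\perp\psi_\lambda(z)/z$, the claim is Lemma
\ref{lem:scale}(b) for the function $u/z$.
\end{proof}

\begin{lemma}\label{lem:Lip}
If $g_0\in C^{(\alpha)}(S)$ for some $0<\alpha<1$, then
\[
 \|\nb v_t\|_\infty+\|\nb u_t\|_\infty\lesssim\|g_0\|_\alpha\,e^{C_0Mt},
 \qquad C_0=C_0(\beta).
\]
\end{lemma}

\begin{proof}
On a bounded time interval, $X_t^{-1}$ is uniformly H\"older continuous by (F2),
and hence so is $g_t$. Lemma \ref{lem:wS} then shows that
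$L(t):=\int_0^t\|\nb v_s\|_\infty\,ds$ is finite. It follows that
$\|g_t\|_\alpha\le e^{\alpha L(t)}\|g_0\|_\alpha$.

Let $0<h\le1$. Compare each partial derivative of $v_t$ with a difference quotient
of step $\pm\beta h/3$, choosing the sign so as to stay in $S$. Lemma
\ref{lem:stab} bounds the quotient and Lemma \ref{lem:wS} bounds the error:
\[
 \|\nb v_t\|_\infty\le C_0M\log(e/h)+Ch^\alpha e^{\alpha L(t)}\|g_0\|_\alpha .
\]
The choice $h=e^{-L(t)}$ gives $L'\le C_0M(1+L)+C\|g_0\|_\alpha$, and Gr\"onwall's
inequality yields the bound for $\nb v_t$. Finally, $u(z)=z\,v(\log z)$ implies
$\|\nb u\|_\infty\lesssim\|v\|_\infty+\|\nb v\|_\infty$.
\end{proof}

\subsection{Propagation of regularity}

Call a function of $t\ge0$ \emph{controlled} if it is at most
$\exp(C_1e^{C_0Mt})$ for some $C_1$. Sums, products and time integrals of
controlled functions are controlled. The following standard transport estimate
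will be used on both the strip and the sector.

\begin{lemma}\label{lem:transport}
Let $D$ be $S$ or $\Om$, and let $\sigma>0$. Let $b$ be a continuous time-dependent
vector field whose flow $X_t$ maps $D$ onto itself. Assume that
$E(t):=\exp\int_0^t\|\nb b_s\|_\infty\,ds$ is controlled. If $\sigma>1$, assume also
that $\|\nb b_t\|_{\sigma-1}$ is controlled. Then there is a controlled $F$ such
that $\|f\circ X_t^{-1}\|_\sigma\le F(t)\|f\|_\sigma$ for all $f\in C^{(\sigma)}(D)$.
\end{lemma}

\begin{proof}
Fix $t$, and let $Z_s:=X_{t-s}\circ X_t^{-1}$, $0\le s\le t$, be the backward flow.
Since $D$ is convex, $Z_s$ is $E(t)$-Lipschitz. This settles the case $\sigma\le1$.

Let $\sigma=k+\alpha$ with $k\ge1$. By interpolation, the first $k$ spatial
derivatives of $b$ are jointly continuous, so $Z_s$ is $C^k$. For $1\le j\le k$,
\[
 \rd_s\nb^jZ_s=-(\nb b_{t-s}\circ Z_s)\nb^jZ_s+N_j.
\]
Here $N_1=0$, and $N_j$ is a sum of products of $(\nb^ib_{t-s})\circ Z_s$,
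$2\le i\le j$, with derivatives of $Z_s$ of orders between $1$ and $j-1$.

We claim that $\sup_{s\le t}\|\nb^jZ_s\|_\alpha$ is controlled. If this holds for
lower orders, then $\sup_{s\le t}\|N_j\|_\alpha$ is controlled. Gr\"onwall's
inequality, applied to $\nb^jZ_s(x)$ and then to $\nb^jZ_s(x)-\nb^jZ_s(y)$, gives
\begin{align*}
 \|\nb^jZ_s\|_\infty&\lesssim E(t)\Big(1+\int_0^t\|N_j\|_\infty\,dr\Big),\\
 [\nb^jZ_s]_\alpha&\lesssim E(t)\int_0^t
 \Big(E(t)^\alpha[\nb b_{t-r}]_\alpha\|\nb^jZ_r\|_\infty+[N_j]_\alpha\Big)dr.
\end{align*}
The claim follows by induction on $j$. The chain rule for $f\circ Z_t$ finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $g_0\in C^{(\sigma)}(S)$. We apply Lemma \ref{lem:transport} with $b=v$, arguing
by induction on $\lceil2\sigma\rceil$. The function $E$ is controlled by Lemma
\ref{lem:Lip}, which suffices for $\sigma\le1$. For $\sigma>1$, pick a noninteger
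$\tau\in(\sigma-1,\sigma-\frac12)$. Lemma \ref{lem:wS} gives
$\|\nb v_t\|_{\sigma-1}\lesssim\|g_t\|_\tau$, and the right side is controlled by the
induction hypothesis.
\end{proof}

\section{The threshold in standard H\"older spaces}\label{sec:holder}

\subsection{The stream function at the vertex}

\begin{lemma}\label{lem:vertex}
Let $0<\tau<p-1$ with $\tau\notin\N$ and $\tau\ne p-2$. There is a linear functional
$c$ on $C^{(\tau)}(\Om)$ such that
\[
 \G\om=c(\om)\,\chi\Psi+\phi,\qquad
 |c(\om)|+[\phi]_{\tau+2;\Om}\lesssim\|\om\|_\tau .
\]
If $\tau>p-2$, then $c$ is not identically zero on $C_c^\infty(\overline\Om)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the Taylor polynomial.} Let $P$ be the Taylor polynomial of $\om$ at
$0$ of degree $\lfloor\tau\rfloor$, and let $J$ denote integration in $x_2$ from
$0$. The finite sum
\[
 Q_0:=\sum_{n\ge0}(-\rd_1^2)^nJ^{2n+2}P
\]
is a polynomial with $\Delta Q_0=P$ that vanishes on the side $\theta=0$. On the
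other side, $Q_0(re^{i\beta})=\sum_jq_jr^j$, where $2\le j<\tau+2<2p$.

We remove these boundary values using harmonic functions that vanish on $\theta=0$.
For $j\ne p$, the function $\Im z^j$ equals $r^j\sin j\beta\ne0$ on $\theta=\beta$.
For $j=p$, which can occur only if $p\in\N$, the function $\Psi$ equals
$-\beta r^p$ there. Put $q_p:=0$ if $j=p$ does not occur. Then
\[
 Q:=Q_0-\sum_{j\ne p}\frac{q_j}{\sin j\beta}\Im z^j+\frac{q_p}\beta\Psi
\]
satisfies $\Delta Q=P$ and $Q|_{\rd\Om}=0$. Its coefficients are bounded linear
functionals of $\om$.

\emph{Step 2: the remainder.} Let $f:=\om-\Delta(\chi Q)$. Then
$\|f\|_\tau\lesssim\|\om\|_\tau$, and $f=\om-P$ near $0$. By Taylor's theorem,
\begin{equation}\label{eq:f}
 |f(z)|\lesssim\min\{1,|z|^\tau\}\|\om\|_\tau,\qquad
 \|f(\lambda\,\cdot)\|_{\tau;A'}\lesssim\lambda^\tau\|\om\|_\tau\quad(\lambda>0).
\end{equation}
The uniqueness noted after \eqref{eq:psi} gives $\G\om=\chi Q+\G f$. Set
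\[
 a:=0\quad\text{if }\tau<p-2,\qquad\qquad
 a:=\frac1\pi\int_\Om\Im(w^{-p})f(w)\,dw\quad\text{if }\tau>p-2.
\]
By \eqref{eq:f}, $|a|\lesssim\|\om\|_\tau$. The function $R:=\G f-a\Im z^p$ vanishes
on $\rd\Om$ and solves $\Delta R=f$. Lemma \ref{lem:G} gives
$|R(z)|\lesssim|z|^{\tau+2}\|\om\|_\tau$. Hence (F3) and \eqref{eq:f} imply
$\|R(\lambda\,\cdot)\|_{\tau+2;A}\lesssim\lambda^{\tau+2}\|\om\|_\tau$ for all
$\lambda>0$. By Lemma \ref{lem:scale}(a), $[R]_{\tau+2;\Om}\lesssim\|\om\|_\tau$.

\emph{Step 3: the coefficient.} We have shown that $\G\om=\chi Q+a\Im z^p+R$. Take
$c:=a$ if $p\notin\N$, and $c:=q_p/\beta$ if $p\in\N$. Then $\phi-R$ is $\chi$ times
a polynomial, plus $a(1-\chi)\Im z^p$ in the first case, or plus the polynomial
$a\Im z^p$ in the second. These terms have seminorm
$[\,\cdot\,]_{\tau+2}\lesssim\|\om\|_\tau$, because $a=0$ unless $p<\tau+2$.

Finally, let $\tau>p-2$. If $p\notin\N$, let $\om$ be a nonnegative bump supported
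inside $\Om$. Then $f=\om$, and $a<0$ since $\Im w^{-p}<0$. If $p\in\N$, let
$\om=\chi x_2^{p-2}$. Then $Q_0=x_2^p/(p(p-1))$, and $q_p\ne0$.
\end{proof}

\subsection{Well-posedness up to the threshold}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We repeat the induction on $\lceil2\sigma\rceil$, now with $D=\Om$ and $b=u$. Since
$\om_0\in\mathring C^{0,\tilde\alpha}$, Lemma \ref{lem:Lip} shows that
$\|\nb u_t\|_\infty$ and $E$ are controlled. This suffices for $\sigma\le1$.

Let $\sigma>1$ satisfy \eqref{eq:T}. The norm
$\|(\chi\Psi)(\lambda\,\cdot)\|_{\sigma+1;A}$ vanishes for $\lambda\ge4$. For
$\lambda\le4$ it is $O(\lambda^p)$, with an extra factor $1+|\log\lambda|$ if
$p\in\N$. By \eqref{eq:T} it is therefore $O(\lambda^{\sigma+1})$. Lemma
\ref{lem:scale}(a) and (F4) give $\chi\Psi\in C^{(\sigma+1)}(\Om)$.

Pick $\tau\in(\sigma-1,\sigma-\frac12)$ outside $\N\cup\{p-2\}$, and decompose
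$\psi_t$ by Lemma \ref{lem:vertex}. Then
\[
 \|\nb^2\phi_t\|_\infty+[\nb^2\phi_t]_\tau
 \lesssim\|\nb u_t\|_\infty+\|\om_t\|_\tau.
\]
By (F4), the same bound holds for $\|\nb^2\phi_t\|_{\sigma-1}$. Consequently
\[
 \|\nb u_t\|_{\sigma-1}\lesssim\|\nb u_t\|_\infty+\|\om_t\|_\tau .
\]
The right side is controlled by the induction hypothesis, and Lemma
\ref{lem:transport} applies.
\end{proof}

\subsection{Loss of regularity above the threshold}

\begin{proof}[Proof of Theorem \ref{thm:D}]
\emph{Step 1: the data.} Fix a noninteger $\tau\in(p-2,p-1)$, and let $c$ be given by
Lemma \ref{lem:vertex}. Take any $\om_0\in C_c^\infty(\overline\Om)$ with
\[
 c(\om_0)\ne0,\qquad\rd_1\om_0(0)\ne0.
\]
These conditions exclude two hyperplanes, so such data exist.

Theorems \ref{thm:B} and \ref{thm:C} apply to $\om_0$. Since $g_t$ is Lipschitz and
$v$ is bounded, $t\mapsto\om_t$ is continuous in $L^\infty$. It is also locally
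bounded in $C^{(\tau')}(\Om)$ for $\tau<\tau'<p-1$. By (F4), it is continuous in
$C^{(\tau)}(\Om)$. Hence $c(\om_t)$ is continuous, and it has a fixed nonzero sign
on some interval $[0,T]$. Below, all asymptotics are as $x\downarrow0$ and are
uniform in $t\in[0,T]$.

\emph{Step 2: the velocity on a side.} On the side $\theta=0$ we have $u=(U,0)$,
where $U(t,x):=-\rd_2\psi_t(x,0)$. Let
\[
 \ell(x):=\rd_2\Psi(x,0)=
 \begin{cases}px^{p-1},&p\notin\N,\\ x^{p-1}(p\log x+1),&p\in\N.\end{cases}
\]
In both cases $x^{\tau+1}=o(\ell(x))$ and $\ell(x)=o(x)$. Also
$\ell(\lambda x)/\ell(x)\to\lambda^{p-1}$, locally uniformly in $\lambda>0$.

By Lemma \ref{lem:vertex}, \eqref{eq:psi} and (F4), the linear map $\om\mapsto\phi$
is bounded from $C^{(\tau)}(\Om)$ to $C^{(\tau+2)}(\Om\cap B_1)$. Taylor's theorem
for $\rd_2\phi_t$ thus gives
\begin{equation}\label{eq:U}
 U(t,x)=W(t,x)-c(\om_t)\,\ell(x)+O(x^{\tau+1}),
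\end{equation}
where $W$ is a polynomial in $x$ whose coefficients are continuous in $t$. We have
$W(t,0)=0$, because $|U|\lesssim Mx$.

\emph{Step 3: the trajectories on that side.} Let $\xi_t(x)$ be the flow of $U$. Let
$Z_t$ be the inverse of the flow of $W$. For $t\le T$ it is defined and smooth on a
fixed neighborhood of $0$, and it solves $\rd_tZ+W\rd_xZ=0$. Put
$\Lambda(t):=\exp\int_0^t\rd_xW(s,0)\,ds$. Since $U(t,x)/x=\rd_xW(t,0)+o(1)$, we have
\[
 \xi_t(x)=\Lambda(t)\,x\,(1+o(1)),\qquad Z_t'(0)=\Lambda(t)^{-1}.
\]
By \eqref{eq:U},
\[
 \frac d{dt}Z_t(\xi_t(x))=Z_t'(\xi_t(x))\,(U-W)(t,\xi_t(x))
 =-\big(c(\om_t)\Lambda(t)^{p-2}+o(1)\big)\ell(x).
\]
Integrating in time gives
\[
 Z_t(\xi_t(x))=x-(I(t)+o(1))\,\ell(x),\qquad
 I(t):=\int_0^tc(\om_s)\Lambda(s)^{p-2}\,ds.
\]
By Step 1, $I(t)\ne0$ for $0<t\le T$.

\emph{Step 4: the vorticity on that side.} Fix $0<t\le T$, and write $y=\xi_t(x)$.
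The identity $\om_t\circ\Phi_t=\om_0$ extends to the boundary by continuity, so
$\om_t(y,0)=\om_0(x,0)$. The mean value theorem yields, as $y\downarrow0$,
\begin{equation}\label{eq:final}
 \om_t(y,0)-\om_0(Z_t(y),0)
 =\big(\rd_1\om_0(0)\,I(t)\,\Lambda(t)^{1-p}+o(1)\big)\,\ell(y).
\end{equation}
The constant on the right is nonzero, and $\om_0(Z_t(y),0)$ is smooth up to $y=0$.

Suppose that $\om_t\in C^{(\sigma)}(\Om\cap B_\delta)$. Then the left side of
\eqref{eq:final} is a polynomial plus $O(y^\sigma)$. So it is either $O(y^\sigma)$ or
asymptotic to a nonzero multiple of an integer power of $y$. The second alternative
is impossible, by the form of $\ell$. The first says that $\ell(y)=O(y^\sigma)$,
which is exactly condition \eqref{eq:T}.
\end{proof}

\appendix

\section{Appendix}

\subsection{Classical facts}

\begin{description}
\item[(F1) Osgood's lemma] \cite[Section 2.3]{MP}. If $d\ge0$ is locally bounded and
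measurable, and $d(t)\le C\int_0^t\mu(d(s))\,ds$ for all $t\ge0$, then $d=0$.

\item[(F2) Log-Lipschitz flows] \cite[Section 2.3]{MP}, \cite[Chapter 8]{MB}. Call a
field $v(t,\zeta)$ on $\overline S$ \emph{admissible} if it is bounded, is measurable
in $t$, has modulus of continuity $C\mu$ in $\zeta$, is tangent to $\rd S$, and
satisfies $\operatorname{div}(e^{2\Re\zeta}v)=0$. Such a field has a unique flow
$X_t$, and $X_t\in\M$. On bounded time intervals, $X_t$ and $X_t^{-1}$ are uniformly
H\"older continuous at distances at most $1$. (The weight does not affect the usual
proof: reflect $e^{2\Re\zeta}v$ in the sides of $S$, mollify, apply Liouville's
formula, and pass to the limit.)

\item[(F3) Local Schauder estimate] \cite[Chapters 4 and 6]{GT}. Let $\tau>0$ be a
noninteger. If $\varphi\in C(\overline{A'})$ vanishes on the two straight sides of
$A'$ and $\Delta\varphi\in C^{(\tau)}(A')$, then
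\[
 \|\varphi\|_{\tau+2;A}\lesssim\|\varphi\|_{L^\infty(A')}+\|\Delta\varphi\|_{\tau;A'}.
\]
Only interior and flat-boundary estimates are involved, since $\overline A$ avoids
the vertex and the circular sides of $A'$.

\item[(F4) Interpolation] \cite[Appendix A]{H}. On a bounded convex domain, for
$0<\sigma'<\sigma$,
\[
 \|f\|_\sigma\lesssim\|f\|_\infty+[f]_\sigma,\qquad
 \|f\|_{\sigma'}\lesssim\|f\|_\infty^{1-\sigma'/\sigma}\|f\|_\sigma^{\sigma'/\sigma}.
\]
The same holds on $\Om$ and $S$, since each is covered by overlapping translates of
a fixed parallelogram.
\end{description}

\subsection{Rescaling}

\begin{lemma}\label{lem:scale}
Let $\sigma=k+\alpha$ with $k\in\N_0$ and $0<\alpha\le1$. For functions on $\Om$:
\begin{enumerate}
\item[(a)] $[f]_{\sigma;\Om}\lesssim
 \sup_{\lambda>0}\lambda^{-\sigma}\|f(\lambda\,\cdot)\|_{\sigma;A}$.
\item[(b)] $\|f\|_{\mathring C^{k,\alpha}}\simeq
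 \sup_{\lambda>0}\|f(\lambda\,\cdot)\|_{\sigma;A}\simeq\|f\circ\exp\|_{\sigma;S}$,
 and $A$ may be replaced by $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N$ be the supremum, and let $|y|\le|x|$. If $|x-y|\le|x|/4$, then $x$ and
$y$ lie in the dilate $|x|A$, and so $|\nb^kf(x)-\nb^kf(y)|\le N|x-y|^\alpha$.
Otherwise use $|\nb^kf(x)|+|\nb^kf(y)|\le2N|x|^\alpha$.

(b) The weighted norm is invariant under dilations, and its weights are smooth and
positive on $\overline{A'}$. So it dominates $\|f(\lambda\,\cdot)\|_{\sigma;A'}$. For
the converse, apply (a) with exponent $\alpha$ to $|z|^\sigma\nb^kf$. Finally, $\exp$
maps a closed rectangle diffeomorphically onto $\overline A$, and turns horizontal
translations into dilations.
\end{proof}

\end{document}
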